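# Global crystal bases for quantum Kac–Moody superalgebras with a general linear tail

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

**Known results.** Benkart, Kang and Kashiwara [BKK] constructed crystal bases of polynomial representations of quantum $\mathfrak{gl}(m|n)$. Kwon and Yu [KY] studied other Borel subalgebras in that type.

For quantum orthosymplectic superalgebras with the standard Borel subalgebra, Kwon [Kw2] constructed crystal bases of the irreducible oscillator modules $V(\lambda,\ell)$. For $m\ge2$, Jang, Kwon and Uruno [JKU1] proved that the parabolic Verma module $P(\lambda)$ induced from a polynomial $\mathfrak{gl}(m|n)$-module has a unique crystal base. Their sequel [JKU2], the strongest result I know in this direction, shows that $P(\lambda)\to V(\lambda,\ell)$ respects crystal bases and constructs a crystal base of the negative half. Crystal bases of certain irreducible modules of $D(2,1;\alpha)$ and $\mathfrak{osp}(M|2)$ appear in [Z, Su].

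These results give bases at $q=0$. Global (canonical) bases are known for a class of Kac–Moody superalgebras without isotropic simple roots [CHW1]. They are also known for the negative halves of $\mathfrak{gl}(m|1)$ and $\mathfrak{osp}(2|2n)$ [CHW2], and in several settings of type A [C, DG, DR, Sa].

**New results.**

1. The crystal bases of $P(\lambda)$ and $V(\lambda,\ell)$ lift to **global bases**, and the projection respects these bases at generic $q$ (Corollary B).
2. Crystal and global bases exist when the orthosymplectic end of the diagram is replaced by an **arbitrary symmetrizable Kac–Moody diagram**. The type A tail may have any parity sequence beginning with an even letter, and the parabolic subalgebra may be any one containing the tail (Theorem A).
3. The whole negative half has a canonical basis, compatible with irreducible quotients, for a class containing $G(3)$, $F(4)$, $\mathfrak{osp}(M|2)$ and $D(2,1;\alpha)$ with $\alpha\in\mathbb Q_{>0}$ (Theorem C).

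I do not treat orthosymplectic diagrams with an odd end node, or global bases of the whole negative half beyond Theorem C.

The proof transfers the ordinary canonical basis through Hecke algebras. The head-and-tail setting comes from super duality [CLW, CKW]. Selecting basis vectors by descent sets is modelled on mixed trivial/sign Kazhdan–Lusztig bases [DR, Sa].

## 2. Definitions and statements

Put $\mathbb F=\mathbb Q(q)$ and $A=\mathbb Z[q^{\pm1}]$, and let $A_0\subset\mathbb F$ consist of the functions regular at $0$. Fix an integer $r\ge1$, and put $v=q^r$ and $[k]=(v^k-v^{-k})/(v-v^{-1})$. We take $0\in\mathbb N$.

### The algebra

The *head* is a finite set $\Omega$ with a symmetric integer matrix $(\alpha_h|\alpha_{h'})$ and numbers $a_h\in\mathbb N$ such that
$$(\alpha_h|\alpha_h)\in2\mathbb Z_{>0},\qquad \frac{2(\alpha_h|\alpha_{h'})}{(\alpha_h|\alpha_h)}\in-\mathbb N\quad(h\ne h'),\qquad \frac{2ra_h}{(\alpha_h|\alpha_h)}\in\mathbb N .$$

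The *tail* is given by $\epsilon\in\{0,1\}^N$ with $N\ge2$ and $\epsilon_1=0$. Its nodes are $i=1,\dots,N-1$, with roots $\alpha_i=\delta_i-\delta_{i+1}\in\mathbb Z^N$. The node $i$ has *type* $\epsilon_i\epsilon_{i+1}$.

Put $p_a=v$ if $\epsilon_a=0$ and $p_a=-v^{-1}$ if $\epsilon_a=1$. Put $q_h=q^{(\alpha_h|\alpha_h)/2}$ on the head and $q_i=v$ on the tail. Define a symmetric matrix on $I=\Omega\sqcup\{1,\dots,N-1\}$ by
$$\chi_{hh'}=q^{(\alpha_h|\alpha_{h'})},\quad \chi_{h1}=v^{-a_h},\quad \chi_{ii}=p_ip_{i+1},\quad \chi_{i,i+1}=p_{i+1}^{-1},$$
with all other entries equal to $1$.

On the free algebra on $f_i$ $(i\in I)$, define $e_i'$ by
$$e_i'(1)=0,\qquad e_i'(f_ju)=\delta_{ij}u+\chi_{ij}^{-1}f_je_i'(u).$$
Define $e_i''$ in the same way with $\chi_{ij}$ in place of $\chi_{ij}^{-1}$. Let $U^-$ be the quotient by the radical of the usual bilinear form, that is, the Nichols algebra. In $U^-$ only scalars are killed by all $e_i'$.

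The associated quantum group $U=U^-\otimes\mathbb F[K_i^{\pm1}]\otimes U^+$ satisfies $K_if_jK_i^{-1}=\chi_{ij}^{-1}f_j$, $K_ie_jK_i^{-1}=\chi_{ij}e_j$ and
$$e_iu-ue_i=\frac{K_ie_i''(u)-K_i^{-1}e_i'(u)}{q_i-q_i^{-1}}\qquad(u\in U^-).\tag{1}$$
These are the sign conventions of [JKU1]. Divided powers use $q_i$. For types $01$ and $10$ we have $e_i^2=f_i^2=0$.

### The modules

Suppose $\epsilon$ has $m$ zeros and $n$ ones. Let $\lambda$ be a *hook partition*, meaning $\lambda_{m+1}\le n$. For $a=1,2,\dots$ in turn, remove the first row of the remaining diagram if $\epsilon_a=0$, and its first column otherwise. Let $\lambda^\epsilon_a$ be the number of boxes removed. In particular $\lambda_1^\epsilon=\lambda_1$.

Choose $\boldsymbol\ell\in(\mathbb N\cup\{\infty\})^\Omega$. Let $J$ consist of the tail nodes and the $h$ with $\ell_h<\infty$, and let $U_J$ be the corresponding subalgebra. Let $L_J$ be the irreducible graded $U_J$-module with highest weight vector $\xi$, where
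$$K_h\xi=q_h^{\ell_h}\xi,\qquad K_i\xi=p_i^{\lambda_i^\epsilon}p_{i+1}^{-\lambda^\epsilon_{i+1}}\xi .$$
Put
$$M=M_\epsilon(\lambda,\boldsymbol\ell)=U^-\otimes_{U_J^-}L_J .$$
This is a parabolic Verma module; the eigenvalues of $K_h$ for $h\notin J$ play no role. When $J=I$, it is the irreducible highest weight module.

Put $E_i=e_i$ for $i\in J$, and $E_h=e_h'\otimes1$ for $h\notin J$. Then
$$E_if_j-f_jE_i=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}}\ \ (i\in J),\qquad E_hf_j-\chi_{hj}^{-1}f_jE_h=\delta_{hj}\ \ (h\notin J).\tag{2}$$

Grade $M$ by $(\gamma,\mu)\in\mathbb N^\Omega\times\mathbb Z^N$, with $\xi$ in degree $(0,\lambda^\epsilon)$. A head operator $f_h$ adds $1$ to $\gamma_h$ and $a_h$ to $\mu_1$. A tail operator $f_i$ subtracts $\alpha_i$ from $\mu$. Thus $|\mu|=d(\gamma):=|\lambda|+\sum a_h\gamma_h$. With $t=\mu_2+\dots+\mu_N$, the Cartan elements of $U_J$ act by
$$K_i=p_i^{\mu_i}p_{i+1}^{-\mu_{i+1}},\qquad K_h=q_h^{\ell_h}\,q^{-\sum_{h'}(\alpha_h|\alpha_{h'})\gamma_{h'}}\,v^{a_h(t-|\lambda|+\lambda_1)}.\tag{3}$$

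### Crystal and global bases

We use the Kashiwara operators of [JKU1, KY]. They are defined as follows, where $E_ix=0$ and $x$ is homogeneous.

- For head nodes and type $00$: $\tilde f_i(f_i^{(c)}x)=f_i^{(c+1)}x$.
- For type $11$: $\tilde f_i(f_i^{(c)}x)=v^{\mu_i-\mu_{i+1}-2c-1}f_i^{(c+1)}x$, where $\mu$ is the weight of $x$.
- For type $01$: $\tilde f_i=f_i$ and $\tilde e_i=v^{-1}K_ie_i$.
- For type $10$: $\tilde e_i=e_i$ and $\tilde f_i=v^{-1}K_i^{-1}f_i$.

In the first two cases, $\tilde e_i$ kills $x$ and inverts $\tilde f_i$ along the string.

A *crystal base* $(L,B)$ consists of a graded $A_0$-lattice $L$ and a homogeneous signed basis $B$ of $L/qL$. The operators must preserve $L$ and $B\cup\{0\}$, and for $b,b'\in B$ we require $\tilde f_ib=\pm b'$ if and only if $\tilde e_ib'=\pm b$.

A *global basis* is a homogeneous $\mathbb F$-basis $\mathbf G\ni\xi$ with the following properties.

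- **(G1)** The $\mathbb Q$-linear involution fixing $\mathbf G$ and sending $q$ to $q^{-1}$ commutes with every $f_i$. It is therefore the bar involution of $M$.
- **(G2)** $A\mathbf G$ is stable under all $f_i^{(c)}$, all $e_i^{(c)}$ with $i\in J$, and all $E_h$ with $h\notin J$.
- **(G3)** $(A_0\mathbf G,\ \pm\mathbf G\bmod q)$ is a crystal base.

Each element of $\mathbf G$ is then the unique bar-invariant element of $A\mathbf G\cap A_0\mathbf G$ with its residue modulo $q$.

**Theorem A.** *For all data as above:*

1. *$M$ has a global basis $\mathbf G$, given explicitly by (9). In particular, $M$ has a crystal base.*
2. *For head nodes and type $00$, each $f_i^cM$ is spanned by a subset of $\mathbf G$. For type $11$, so is each $\ker e_i^c$. The operator $f_i$ for type $01$, and $e_i$ for type $10$, maps $\mathbf G$ into $\mathbf G\cup\{0\}$.*
3. *Suppose $\boldsymbol\ell^\circ\le\boldsymbol\ell$ and the partition $\lambda^\circ$ is obtained by weakly shortening the first row of $\lambda$. There is a $U^-$-linear surjection $M\to M_\epsilon(\lambda^\circ,\boldsymbol\ell^\circ)$ sending $\xi$ to $\xi^\circ$. It maps the elements of $\mathbf G$ outside its kernel bijectively onto $\mathbf G^\circ$.*
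4. *If $\epsilon=(0^m,1^n)$, the crystal is connected and the crystal base is unique up to a scalar.*

**Corollary B.** *For $\mathfrak b_{m|n},\mathfrak c_{m|n},\mathfrak d_{m|n}$, the crystal base of $P(\lambda)$ in [JKU1] lifts to a global basis. Its nonzero images in each oscillator module $V(\lambda,\ell)$ form a global basis of that module.*

Now take $\epsilon=(0,1)$. Then $U^-$ is the negative half of the quantum superalgebra with even simple roots $\alpha_h$ and one odd isotropic simple root $\alpha_1$, where $(\alpha_h|\alpha_1)=-ra_h$. Heads of types $G_2$, $B_3$, $\mathfrak{so}(M)$ and $A_1\times A_1$ give the examples named in the introduction.

**Theorem C.** *For $\epsilon=(0,1)$, the $A$-algebra $U_A^-$ generated by $f_1$ and the $f_h^{(c)}$ has a bar-invariant $A$-basis $\mathbf G$. It lifts a connected crystal base of $U^-$, with $\tilde e_1=e_1'$ and $\tilde f_1=f_1$. Its nonzero images form a global basis of every irreducible highest weight module with $K_h\xi=q_h^{\ell_h}\xi$ and $K_1\xi=v^l\xi$, where $\ell_h,l\in\mathbb N$.*

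## 3. Preliminaries

**Lemma 1.**

*(a) The common kernel of the $E_i$ on $M$ is $\mathbb F\xi$.*

*(b) Let $M'$ be a graded space with operators $E_i,f_i$ of the above degrees, satisfying (2) with the scalars (3). Suppose a vector $\xi'\neq0$ of degree $(0,\lambda^\epsilon)$ generates $M'$ under the $f_i$ and spans the common kernel of the $E_i$. Then $M'\cong M$.*

*Proof.* (a) Let $R$ be the right coinvariants of the split projection $U^-\to U_J^-$ of braided Hopf algebras. By the fundamental theorem of Hopf modules [HS, Chapter 3], multiplication $R\otimes U_J^-\to U^-$ is bijective. Hence $M=R\otimes L_J$.

The coproduct maps $R$ into $U^-\otimes R$. The operator $e_i'$ contracts the left factor of the coproduct, so it preserves $R$. Up to a scalar in each degree, $e_i''$ contracts the right factor, so it kills $R$ for $i\in J$.

Let $z=\sum u_s\otimes y_s\ne0$ be homogeneous and killed by all $E_i$. Here $0\neq u_s\in R$, and the $y_s$ belong to a homogeneous basis of $L_J$. Choose $y_s$ of greatest depth below $\xi$. By (1), the coefficient of $y_s$ in $E_iz$ is a nonzero multiple of $e_i'u_s$, for every $i\in I$. Thus $u_s$ is a scalar. Homogeneity gives $z\in L_J$, so $z\in\mathbb F\xi$.

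(b) Relations (2) define operators $E_i$ on the free algebra, with $E_i1=0$. Both modules are its quotient by the largest proper graded subspace stable under all $E_i$ and $f_i$. ∎

The next argument is that of [BKK].

**Lemma 2.** *Suppose a module has finite-dimensional graded pieces, one of them a line, and a crystal base $(L,B)$ with connected crystal. Then every crystal base $(L',B')$ is a scalar multiple of $(L,B)$.*

*Proof.* Rescale so that the two agree on the line, with generator $\xi$. By connectedness and Nakayama's lemma, $L$ is spanned by Kashiwara monomials applied to $\xi$. Hence $L\subset L'$, and $B$ maps to $B'\cup\{0\}$.

Each $b\in B$ is carried to $\pm\xi$ by a monomial, so its image is nonzero. If $b_1$ has the same image up to sign, that monomial also carries $b_1$ to $\pm\xi$, so $b_1=\pm b$. Thus $L/qL\to L'/qL'$ is injective, and hence bijective. Nakayama's lemma finishes the proof. ∎

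### The even module

For $\epsilon=(0^N)$, $U$ is an ordinary symmetrizable quantum group and
$$M=U^-\Big/\sum_{i\in J}U^-f_i^{\ell_i+1},$$
where $\ell_i=\lambda_i-\lambda_{i+1}$ on the tail. Kashiwara's results [K, Theorems 2–7] give the following.

- The nonzero images of the canonical basis of $U^-$ are distinct and form a global basis, which we call the *canonical basis*. Its $A$-span is generated from $\xi$ by the $f_i^{(c)}$.
- The crystal is generated from $\xi$ by the $\tilde f_i$.
- Each $f_i^cM$ is spanned by canonical basis vectors, and Theorem A(3) holds.
- Every crystal base of a finite-dimensional $U_v(\mathfrak{gl}_N)$-module is a direct sum of the standard crystal bases of irreducible modules.

Infinite labels cause no difficulty. In bounded degrees they can be replaced by large integers without changing the action of $U_J$ or of any $f_i$. For $h\notin J$, the projection $U^-\to M$ commutes with $e_h'$ and $f_h$, and hence with $\tilde e_h$ and $\tilde f_h$.

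No $f_i$ decreases $\mu_N$, and the weights in each degree $\gamma$ are $S_N$-invariant. Therefore all $\mu_a\ge0$, and $M_\gamma$ is a finite-dimensional polynomial module of degree $d(\gamma)$.

Let $M^\infty$ be the union of these modules as $N$ increases. The inclusions respect canonical bases. Finite-rank theorems are always applied to $M^\infty$ with $N$ large relative to the degrees involved.

### Schur–Weyl duality

Let $V_\epsilon$ have the letters $1,\dots,N$ as a basis. The letter $a$ has weight $\delta_a$; $f_i$ changes $i$ to $i+1$, and $e_i$ does the reverse. The tail acts on words through
$$\Delta f_i=f_i\otimes1+K_i\otimes f_i,\qquad \Delta e_i=1\otimes e_i+e_i\otimes K_i^{-1}.$$

Let $\mathcal H_d$ be the Hecke algebra of $S_d$, with $(T_j-v^{-1})(T_j+v)=0$. Put $C_j=T_j+v$, so that $C_j^2=[2]C_j$. There is a commuting right action on words:
$$wT_j=\begin{cases}ws_j&w_j<w_{j+1},\\ p_a^{-1}w&w_j=w_{j+1}=a,\\ ws_j+(v^{-1}-v)w&w_j>w_{j+1}.\end{cases}$$
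Since $\mathcal H_d$ is split semisimple, the functor $\Phi_\epsilon(X)=V_\epsilon^{\otimes d}\otimes_{\mathcal H_d}X$ is exact. These definitions also make sense if $\epsilon_1=1$.

We use Schur–Weyl duality [J; KY, §3] in the following form, for $\epsilon_1=0$. For the Specht module $S^\nu$, the module $\Phi_\epsilon(S^\nu)$ is irreducible of highest weight $\nu^\epsilon$ if $\nu$ is a hook partition, and is zero otherwise. With at least $d$ letters, all even, $\Phi_\epsilon$ is an equivalence onto the polynomial modules of degree $d$. We write $\Phi_\infty$ for the case of infinitely many even letters.

Put $w_\mu=1^{\mu_1}2^{\mu_2}\cdots$. For $e\in\{0,1\}$, let $S_e(\mu)$ be the set of $j$ such that positions $j$ and $j+1$ of $w_\mu$ carry the same letter, of parity $e$. The $\mu$-weight space of $V_\epsilon^{\otimes d}$ is induced from the line $\mathbb Fw_\mu$. Hence $x\mapsto w_\mu\otimes x$ identifies
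$$\Phi_\epsilon(X)_\mu=X\Big/\Big(\sum_{j\in S_0(\mu)}(C_j-[2])X+\sum_{j\in S_1(\mu)}C_jX\Big).\tag{4}$$

With $s=\mu_1+\dots+\mu_i$, the coproduct gives the mirror-image formulas
$$\begin{aligned}f_iw_\mu&=w_{\mu-\alpha_i}\sum_{j=1}^{\mu_i}p_i^{\mu_i-j}\,T_{s-1}T_{s-2}\cdots T_{s-j+1},\\ e_iw_\mu&=w_{\mu+\alpha_i}\sum_{j=1}^{\mu_{i+1}}p_{i+1}^{\mu_{i+1}-j}\,T_{s+1}T_{s+2}\cdots T_{s+j-1}.\end{aligned}\tag{5}$$
The products for $j=1$ are empty.

## 4. Reconstructing $M$ from the even module

Let $X_\gamma$ be the weight space of $M^\infty_\gamma$ of weight $(1^d)$, where $d=d(\gamma)$. It is an $\mathcal H_d$-module on which $C_j$ acts as $f_je_j$, and $M^\infty_\gamma=\Phi_\infty(X_\gamma)$. Define
$$\widetilde M=\bigoplus_\gamma\Phi_\epsilon(X_\gamma).$$
The tail acts on $\widetilde M$. We now define the head operators.

For $k+t=d(\gamma)$, put
$$Y_{\gamma,t}=X_\gamma\Big/\sum_{j<k}(C_j-[2])X_\gamma,\qquad Y_t=\bigoplus_\gamma Y_{\gamma,t}.$$
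Let $\mathcal H_t$ act through $T_j\mapsto T_{k+j}$, and write $\langle x\rangle$ for the class of $x$. Put $\epsilon'=(\epsilon_2,\dots,\epsilon_N)$, keeping the letters $2,\dots,N$. By (4), the map $u\otimes\langle x\rangle\mapsto1^ku\otimes x$ gives
$$\widetilde M=\bigoplus_t\Phi_{\epsilon'}(Y_t),\tag{6}$$
compatibly with the tail nodes $i\ge2$. The same decomposition holds for $M^\infty$. In particular, $Y_{\gamma,t}$ is identified with the weight space of $M^\infty_\gamma$ of weight $(k,1^t)$.

On $M^\infty$, the operators $E_h$ and $f_h$ preserve $\mu'=(\mu_2,\mu_3,\dots)$ and commute with $e_i,f_i$ for $i\ge2$. By even Schur–Weyl duality, they are induced by $\mathcal H_t$-linear operators $E_h,f_h$ on $Y_t$. Let them act on (6) as $1\otimes E_h$ and $1\otimes f_h$.

**Proposition 3.** *With these operators, $\widetilde M\cong M$.*

*Proof.* We check the hypotheses of Lemma 1(b).

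*Relations.* For two tail nodes, (2) holds by construction. For two head nodes it holds on $Y_t$, because $K_h$ in (3) depends only on $(\gamma,t)$ and not on $\epsilon$. Head operators commute with tail operators for $i\geq2$ by (6).

It remains to compare a head node with node $1$. Let $u$ be a weakly increasing word in letters $\ge2$, and $u'$ one in letters $\ge3$. Formula (5) gives
$$\begin{aligned}f_1(u\otimes y)&=2u\otimes\psi(y),\\ e_1(2^cu'\otimes y)&=\sum_{j=1}^cp_2^{c-j}\;2^{c-1}u'\otimes\psi^*(T_1\cdots T_{j-1}y),\end{aligned}\tag{7}$$
where $2u$ and $2^cu'$ denote concatenated words. Here $\psi^*:Y_t\to Y_{t-1}$ is the quotient map, and $\psi:Y_t\to Y_{t+1}$ is
$$\psi\langle x\rangle=\Big\langle\sum_{j=1}^kv^{k-j}T_{k-1}\cdots T_{k-j+1}x\Big\rangle .$$
Neither map depends on $\epsilon$.

Apply (7) in $M^\infty$, with $c=1$ and with $u,u'$ consisting of distinct letters $\ge3$. Tensoring with a word of distinct letters is injective by (4). It follows that $\psi$ is well defined, and the relations of $M^\infty$ give
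$$\psi^*f_h=f_h\psi^*,\qquad E_h\psi=\psi E_h\ \ (h\in J),\qquad E_h\psi=v^{a_h}\psi E_h\ \ (h\notin J).$$
Substituting these into (7) proves the remaining relations for every $\epsilon$.

For the other hypotheses we use the Pieri rule. Suppose $Z\cong S^\nu$ and $\Phi_\epsilon(Z)\ne0$, and put $k=\nu_1$ and $t=|\nu|-k$. Then
$$Z^\flat=Z\Big/\sum_{j<k}(C_j-[2])Z\cong S^{(\nu_2,\nu_3,\dots)}$$
is a simple $\mathcal H_t$-module. Moreover $\Phi_{\epsilon'}(Z^\flat)\ne0$, since it contains the highest weight vector of $\Phi_\epsilon(Z)$. By exactness:

$(*)$ *An $\mathcal H_t$-map to or from $Z^\flat$ that vanishes after applying $\Phi_{\epsilon'}$ is zero.*

*Common kernel.* We have $X_0=S^\lambda$, so $\widetilde M_0$ is irreducible under the tail. Let $\xi'$ be its highest weight vector.

Suppose a nonzero homogeneous vector of $\widetilde M_\gamma$ is killed by all $E_i$. It generates under the tail a simple module $\Phi_\epsilon(Z)$, with $Z\subset X_\gamma$ simple. By (2), every head operator $E_h$ kills this module. By $(*)$, $E_hZ^\flat=0$. The highest weight vector of $\Phi_\infty(Z)\subset M^\infty$ is therefore killed by all $E_i$. Lemma 1(a) gives $\gamma=0$, so the original vector lies in $\mathbb F\xi'$.

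*Generation.* Let $W$ be the subspace generated from $\xi'$ by the $f_i$. By (2), it is stable under the $E_i$. Suppose $W_\gamma\ne\widetilde M_\gamma$, with $|\gamma|$ minimal. Then $\gamma\ne0$.

There is a simple quotient $Z$ of $X_\gamma$ such that $\widetilde M_\gamma\to\Phi_\epsilon(Z)$ is nonzero and kills $W_\gamma$. By minimality it kills the image of each head operator $f_h$. By $(*)$, the map $Y_{\gamma,t}\to Z^\flat$ does too. Hence the projection of $M^\infty_\gamma$ onto the highest weight line of $\Phi_\infty(Z)$ kills the images of all $f_i$. This is impossible, because $\xi$ generates $M^\infty$ and $\gamma\neq0$. ∎

From now on we identify $\widetilde M$ with $M$.

## 5. The basis

Call a basis $\mathbf B$ of an $\mathcal H_d$-module $X$ a *descent basis* if there are sets $D(b)\subset\{1,\dots,d-1\}$ such that
$$C_jX=\operatorname{span}\{b:j\in D(b)\},\qquad C_jb\in q[2]A_0\mathbf B\quad\text{if }j\notin D(b).$$
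Note that $C_jb=[2]b$ for $j\in D(b)$.

**Lemma 4.** *The canonical bases $\mathbf B_\gamma$ of $X_\gamma$ and $\mathbf Y_t$ of $Y_t$ are descent bases.*

*Proof.* Consider a weight space of $M^\infty$ with $\mu_{i+1}=0$. The operator $e_i$ vanishes on it, so $f_i^{(c)}=\tilde f_i^{\,c}$ there. The operator $f_i^{(c)}$ also commutes with bar and preserves the $A$-form. Hence:

$(**)$ *If $\mu_{i+1}=0$ and $c\le\mu_i$, then $f_i^{(c)}$ maps the canonical basis of weight $\mu$ injectively into the canonical basis.*

For $b\in\mathbf B_\gamma$, put $D(b)=\{j:\tilde e_jb\not\equiv0\bmod q\}$. The space $C_jX_\gamma$ is the image under $f_j$ of the weight space with $(\mu_j,\mu_{j+1})=(2,0)$. So $(**)$ gives the first condition. The second holds because $C_j=[2]\tilde f_j\tilde e_j$ on $X_\gamma$. For $Y_t$, use node $j+1$ in the same way. ∎

Put
$$\pi_\mu(x)=\frac{w_\mu\otimes x}{\prod_{\epsilon_a=0}[\mu_a]!},\qquad X^\mu=\{x\in X:C_jx=[2]x\text{ for all }j\in S_0(\mu)\}.$$
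Call $b$ *$\mu$-admissible* if $S_0(\mu)\subset D(b)$ and $S_1(\mu)\cap D(b)=\varnothing$.

**Lemma 5.** *Let $\mathbf B$ be a descent basis of a finite-dimensional module $X$. For any parity sequence:*

*(a) The $\pi_\mu(b)$ with $b$ admissible form a basis of $\Phi_\epsilon(X)_\mu$. Their $A$-span is $\pi_\mu(A\mathbf B\cap X^\mu)$.*

*(b) Their $A_0$-span is $L_\mu=\pi_\mu(A_0\mathbf B)$. If $b$ is not admissible, then $\pi_\mu(b)\in qL_\mu$.*

*(c) If $Z$ is spanned by a subset of $\mathbf B$ and is stable under $T_j$ for $j\in S_0(\mu)$, then $\pi_\mu(Z)$ is spanned by a subset of the basis in (a).*

*Proof.* The space $X^\mu=\bigcap_{j\in S_0(\mu)}C_jX$ is spanned by the $b$ with $S_0(\mu)\subset D(b)$. The symmetrizing idempotent for $S_0(\mu)$ projects onto $X^\mu$. It does not change the value of $\pi_\mu$, and it commutes with $C_j$ for $j\in S_1(\mu)$.

By (4), $\pi_\mu|_{X^\mu}$ is therefore surjective, with kernel $X^\mu\cap\sum_{j\in S_1(\mu)}C_jX$. This kernel is spanned by the basis vectors in $X^\mu$ whose descent sets meet $S_1(\mu)$. This proves (a). It also proves (c), since $\pi_\mu(Z)=\pi_\mu(Z\cap X^\mu)$.

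If $D(b)$ meets $S_1(\mu)$, then $\pi_\mu(b)=0$. If $j\in S_0(\mu)\setminus D(b)$, then $\pi_\mu(b)=\pi_\mu(C_jb/[2])\in qL_\mu$. Nakayama's lemma gives (b). ∎

For $x\in X^\mu$, formula (5) gives
$$\begin{aligned}f_i(w_\mu\otimes x)&=[\mu_i]\,w_{\mu-\alpha_i}\otimes x&&\text{if }\epsilon_i=0,\\ e_i(w_\mu\otimes x)&=[\mu_{i+1}]\,w_{\mu+\alpha_i}\otimes x&&\text{if }\epsilon_{i+1}=0.\end{aligned}\tag{8}$$

Define a basis of $M$ by
$$\boxed{\ \mathbf G=\{\pi_\mu(b):\ \gamma\in\mathbb N^\Omega,\ \mu\in\mathbb N^N,\ |\mu|=d(\gamma),\ b\in\mathbf B_\gamma\text{ is }\mu\text{-admissible}\}.\ }\tag{9}$$
Normalize the isomorphism of Proposition 3 so that $\xi\in\mathbf G$.

**Lemma 6.** *For $M^\infty$, formula (9) returns the canonical basis.*

*Proof.* Here $\pi_\mu$ is bijective on $X_\gamma^\mu$. Write a canonical basis vector as $\pi_\mu(x)$ with $x\in X_\gamma^\mu$. It suffices to show that $x\in\mathbf B_\gamma$.

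If $\mu_{i+1}=0$, then $f_i^{(\mu_i)}$ is a bijection between weight spaces which sends $\pi_\mu(x)$ to $\pi_{s_i\mu}(x)$. By $(**)$, we may thus move the zero entries of $\mu$ freely. This settles the case where all $\mu_a\le1$.

Otherwise, arrange that $\mu_i\ge2$ and $\mu_{i+1}=0$. By (8) and $(**)$, the vector $f_i\pi_\mu(x)=\pi_{\mu-\alpha_i}(x)$ is canonical. Its weight has more nonzero entries, and we conclude by induction. ∎

In particular, $\mathbf Y_t$ consists of the vectors $\langle b\rangle/[k]!$ with $\{1,\dots,k-1\}\subset D(b)$. In terms of (6), this gives a second description of the basis:
$$\mathbf G=\{\pi_{\mu'}(y):\ y\in\mathbf Y_{|\mu'|}\text{ is }\mu'\text{-admissible}\}.\tag{10}$$
We use (9) for tail nodes and (10) for head nodes.

## 6. Proof of Theorem A

### Bar invariance (G1)

The bar involution of $\mathcal H_d$ fixes each $C_j$. Define $\iota(w_\mu\theta)=w_\mu\bar\theta$ for $\theta\in\mathcal H_d$. This is well defined because the eigenvalues $[2]$ and $0$ are bar-invariant. The involution $\iota\otimes\mathrm{bar}$ of $M$ fixes $\mathbf G$.

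By Lemma 6, this involution sends $w_{\mu'}\otimes y$ to $w_{\mu'}\otimes\bar y$. Hence it commutes with the head operators $f_h$.

For a tail node, it suffices to show that $\iota$ fixes $f_iw_\mu$. Write (5) as $f_iw_\mu=\sum_jp_i^{\mu_i-j}z_j$, where the $z_j$ are words. Then $\iota(z_j)\in z_j+\sum_{j'<j}\mathbb Fz_{j'}$.

In the span of the $z_j$, consider the vectors on which every Hecke generator within the $i$-th block of $w_\mu$ acts by $p_i^{-1}$. This condition fixes the ratios of consecutive coefficients, so these vectors form the line $\mathbb Ff_iw_\mu$. The condition is $\iota$-stable. Comparing coefficients of $z_{\mu_i}$ gives $\iota(f_iw_\mu)=f_iw_\mu$.

### Integrality (G2)

The head operators in (G2) preserve $A\mathbf Y_t$ and are $\mathcal H_t$-linear. They preserve $A\mathbf G$ by (10) and Lemma 5(a).

For a tail node $i$, take $x\in A\mathbf B_\gamma\cap X_\gamma^\mu$. Put $\eta=\mu-c\alpha_i$ and $l=\mu_{i+1}$, where $c\le\mu_i$, and $c=1$ for types $01$ and $10$.

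If $\epsilon_i=1$, then $f_i^{(c)}w_\mu$ is an $A$-combination of words. It equals $w_\eta\theta$, where $\theta$ lies in the integral Hecke algebra of the $i$-th block of $w_\mu$. Put $x'=\theta x$ in this case, and $x'=x$ if $\epsilon_i=0$. Using (8) when $\epsilon_i=0$, we obtain
$$f_i^{(c)}\pi_\mu(x)=\begin{cases}\pi_\eta(x')&\epsilon_{i+1}=1,\\[2pt] \dfrac{[l+c]!}{[l]!\,[c]!}\,\pi_\eta(x')&\epsilon_{i+1}=0.\end{cases}\tag{11}$$

In the first case $x'\in A\mathbf B_\gamma\cap X_\gamma^\eta$, as required.

In the second case, $T_jx'=v^{-1}x'$ for all $j\in S_0(\eta)$, except possibly the index separating the $c$ new letters $i+1$ from the $l$ old ones. Put
$$x''=\sum_\sigma v^{cl-\operatorname{len}(\sigma)}T_\sigma x',$$
summing over minimal representatives of $S_{c+l}/(S_c\times S_l)$ in that block. Then $x''\in A\mathbf B_\gamma\cap X_\gamma^\eta$. Since $\sum_\sigma v^{cl-2\operatorname{len}(\sigma)}=[l+c]!/([l]![c]!)$, expression (11) equals $\pi_\eta(x'')\in A\mathbf G$.

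The mirror-image formulas in (5) and (8) give the same proof for $e_i^{(c)}$.

### The crystal base (G3)

*Tail nodes.* Consider triples $(X,L,B)$, where $X$ is an $\mathcal H_d$-module, $L$ is an $A_0$-lattice, and $B$ is a basis of $L/qL$. Their *transfer* is
$$L^\epsilon=\bigoplus_\mu\pi_\mu(L),\qquad B^\epsilon=\Big(\bigcup_\mu\pm\pi_\mu(B)\Big)\setminus\{0\}\subset L^\epsilon/qL^\epsilon .$$
Transfer respects isomorphisms and direct sums. By Lemma 5(b), the canonical triple on $X_\gamma$ transfers to the degree $\gamma$ part of $(A_0\mathbf G,\pm\mathbf G\bmod q)$.

First take the regular module $\mathcal H_d$ with basis $\{T_\tau\}$, so that $\Phi_\epsilon(\mathcal H_d)=V_\epsilon^{\otimes d}$. Write $\tau=\sigma\rho$, with $\sigma$ in the Young subgroup of $\mu$ and $\rho$ minimal in its coset. Let $l_0$ and $l_1$ be the lengths of $\sigma$ on the even and odd blocks, and put $l_{\max}=\sum_{\epsilon_a=0}\binom{\mu_a}2$. Then
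$$\pi_\mu(T_\tau)\in v^{l_{\max}-l_0}(-v)^{l_1}(1+qA_0)\,w_\mu T_\rho .$$
The vectors $w_\mu T_\rho$ run through the words of weight $\mu$. The total exponent of $v$ is nonnegative, and it is zero for exactly one $\sigma$. So the transfer is the lattice spanned by words, with the signed basis of words. This is a crystal base by the tensor product theorem [KY, §2.2], where the tensor factors are written in the opposite order.

Now decompose the crystal base of $M^\infty_\gamma$ into irreducible summands under the tail. Each is isomorphic to a direct summand of the word crystal base of the even tensor power $V^{\otimes d}$. Taking weight $(1^d)$ shows that the canonical triple on $X_\gamma$ is a direct sum of simple triples, each a direct summand of the regular triple. Its transfer is thus a direct sum of direct summands of a crystal base. Hence it is a crystal base for the tail.

*Head nodes.* The $h$-string decomposition of $Y_t$ is $\mathcal H_t$-stable. So the Kashiwara operators on (6) are $1\otimes\tilde e_h$ and $1\otimes\tilde f_h$, and they commute with $\pi_{\mu'}$. By (10) and Lemma 5(b), they preserve the lattice and map the signed basis into itself or to zero.

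Work modulo $q$, with $y\in\mathbf Y_t$. If $\tilde f_h\pi_{\mu'}(y)\ne0$, then $\tilde f_hy\ne0$. Therefore
$$\tilde e_h\tilde f_h\pi_{\mu'}(y)=\pi_{\mu'}(\tilde e_h\tilde f_hy)=\pi_{\mu'}(y).$$
The same holds with $\tilde e_h$ and $\tilde f_h$ exchanged. This completes part (1).

### Part (2)

For type $01$, (8) gives $f_i\pi_\mu(b)=\pi_{\mu-\alpha_i}(b)$ when $b$ is admissible and $\mu_i>0$. This lies in $\mathbf G\cup\{0\}$, because $S_0(\mu-\alpha_i)\subset S_0(\mu)$. Type $10$ is symmetric. For a head node, apply Lemma 5(c) to $f_h^cY_t$.

For types $00$ and $11$, fix $(\gamma,\mu)$. Restrict $X_\gamma$ to the Hecke algebra of the positions occupied by $i$ and $i+1$ in $w_\mu$. By [L, Proposition 27.1.8], the sum of the isotypic components of a based module over an upper set of highest weights is spanned by basis vectors. Apply this to $M_\gamma^\infty$ and the general linear Levi subalgebra on those positions. It shows that the sum $Z$ of the Hecke isotypic components of $X_\gamma$ over any upper set of shapes, in dominance order, is spanned by a subset of $\mathbf B_\gamma$.

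Under $\pi_\mu$, the component of shape $\kappa$ behaves as follows.

- In type $00$ it vanishes unless $\kappa$ has at most two rows. It then lies in $i$-strings of highest weight $\kappa_1-\kappa_2$, which increases with dominance.
- In type $11$ it vanishes unless $\kappa$ has at most two columns. The highest weight is then the difference of the column lengths, which decreases with dominance.

In a fixed weight space, $f_i^cM$ is cut out by a lower bound on this highest weight, and $\ker e_i^c$ by an upper bound. Each required subspace is therefore $\pi_\mu(Z)$ for such a $Z$, and Lemma 5(c) applies.

### Part (3)

The projection between the even modules preserves $\mu'$. It commutes with all $f_i$, and with the tail operators $e_i$ for $i\ge2$. Hence it is induced by $\mathcal H_t$-linear surjections $g:Y_t\to Y_t^\circ$ that intertwine the $f_h$ and $\psi$. By (6) and (7), $1\otimes g$ is a $U^-$-linear surjection for our $\epsilon$.

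The map $g$ sends the canonical basis vectors outside its kernel bijectively onto $\mathbf Y_t^\circ$. It preserves their descent sets, since $C_jy/[2]$ equals $y$ for $j\in D(y)$ and is zero modulo $q$ otherwise. The assertion follows from (10).

### Part (4)

Let $\epsilon=(0^m,1^n)$. Every irreducible polynomial module has a crystal base with connected crystal [BKK, Theorems 4.8 and 5.1; see JKU1, §4.1, for these conventions]. Consider a simple summand $Z\cong S^\nu$ of the canonical triple on $X_\gamma$, with $\Phi_\epsilon(Z)\ne0$. By Lemma 2, its transfer is connected under the tail operators.

There is only one summand for $\gamma=0$. By induction on $|\gamma|$, it suffices to find, for $\gamma\ne0$, an element of this transfer that some $\tilde e_h$ does not kill.

The highest element of the even crystal of $\Phi_\infty(Z)$ is not $\xi$, so some $\tilde e_h$ does not kill it. Every element of that crystal with $\mu_1=\nu_1$ is reached from the highest one by operators $\tilde f_i$ with $i\ge2$. The operator $\tilde e_h$ commutes with $\tilde e_i$ for $i\ge2$, so it kills none of these elements.

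The transfer has an element with $\mu_1=\nu_1$. It equals $\pm\pi_{\mu'}(y)$ for one of the even elements $y$ just considered. Since $\pi_{\mu'}(y)=\tilde f_h\pi_{\mu'}(\tilde e_hy)$, it is not killed by $\tilde e_h$. This proves connectedness, and Lemma 2 gives uniqueness. ∎

**Remark.** Connectedness fails for general $\epsilon$, already in type A [Kw1]. For example, take $\Omega=\varnothing$, $\epsilon=(0,1,0)$ and $\lambda=(2,1)$. Every arrow preserves $b$ in (9), and two different $b$ occur in weight $(1,1,1)$.

## 7. Proofs of Corollary B and Theorem C

*Proof of Corollary B.* The shuffle embedding in [JKU1, §3.2] identifies their negative half with the Nichols algebra. Their three types correspond to the following data.

| Type | $r$ | Head | Tail |
|---|---|---|---|
| $\mathfrak b_{m\vert n}$ | $2$ | one node $0$ of norm $2$, with $a_0=1$ | $(0^m,1^n)$ |
| $\mathfrak c_{m\vert n}$ | $1$ | one node $0$ of norm $4$, with $a_0=2$ | $(0^m,1^n)$ |
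| $\mathfrak d_{m\vert n}$ | $1$ | orthogonal nodes $0,0'$ of norm $2$, with $a_0=a_{0'}=1$ | $(0^{m-1},1^n)$ |

In type $\mathfrak d$, our node $0'$ is their node $1$. There we take $\ell_{0'}=\lambda_1-\lambda_2$ and the tail partition $(\lambda_2,\lambda_3,\dots)$.

With $\ell_0=\infty$, our module is $P(\lambda)$, with the same Kashiwara operators. Finite values of $\ell_0$ give the oscillator modules. By Theorem A(4), our crystal base of $P(\lambda)$ is that of [JKU1]. Parts (1) and (3) finish the proof. ∎

The same heads with other tails give crystal and global bases for the nonstandard orthosymplectic diagrams with an even end node.

*Proof of Theorem C.* Take all $\ell_h=\infty$ and $\lambda=(l)$ with $l\ge1$. Then $L_J$ is free of rank one over $U_J^-=\mathbb F[f_1]/(f_1^2)$, because $e_1f_1\xi=[l]\xi\neq0$. Hence $M=U^-$. By Theorem A(3), its global basis $\mathbf G$ is independent of $l$ and descends to all the stated irreducible modules. Its crystal is connected by Theorem A(4).

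By (1), the module operator at node $1$ is
$$v^{-1}K_1e_1=\frac{e_1'-K_1^2e_1''}{1-v^2}.$$
On a fixed degree of $U^-$, the scalar $K_1^2$ is $v^{2l}$ times a constant. Taking $l$ large shows that $e_1'$ preserves $A_0\mathbf G$ and agrees with this operator modulo $q$.

It remains to prove $A\mathbf G=U_A^-$. Property (G2) gives $U_A^-\subset A\mathbf G$. For the converse, (10) gives $A\mathbf G=\sum_t2^t\otimes A\mathbf Y_t$, where $2^t$ is the constant word.

Below the highest weight, the $A$-form of $M^\infty$ is the sum of its images under the $f_i^{(c)}$ with $c\ge1$. In weight $(k,1^t)$, tail nodes contribute only with $c=1$. A node $i\ge2$ contributes a subset of $C_{i-1}Y_t$, which is killed by tensoring with $2^t$. By Lemma 6, node $1$ contributes $\psi(A\mathbf Y_{t-1})$.

By (7), every positive-degree part of $A\mathbf G$ therefore lies in
$$f_1A\mathbf G+\sum_{h,\ c\ge1}f_h^{(c)}A\mathbf G .$$
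Induction on degree gives $A\mathbf G\subset U_A^-$. ∎
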